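\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\tr}{{\rm tr}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Zd}{\mathbb{Z}/d\mathbb{Z}}
\newcommand{\Sup}{{\rm Sup}}

\begin{document}

\title[The Markov trace on the framized Temperley--Lieb algebra]
{The Markov trace on the Framization of the Temperley--Lieb algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Goundaroulis, Juyumaya, Kontogeorgis and
Lambropoulou that determines when the Markov trace of the Yokonuma--Hecke algebra
passes to the Framization of the Temperley--Lieb algebra. We split the generator of
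the defining ideal into $d$ elements, each of which is an eigenvector for the whole
algebra on three strands. A Wenzl-type recursion then gives the trace of each element
as a product of three linear factors, and the theorem is read off from these factors.
Only the defining relations of the algebra and the rules of the trace are used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Jones polynomial comes from a Markov trace on the Temperley--Lieb algebra. This
algebra is a quotient of the Iwahori--Hecke algebra ${\rm H}_n(u)$, and the Ocneanu
trace descends to it exactly when its parameter equals $-1$ or $-1/(u+1)$ \cite{jo}.

\smallbreak

Each of these objects has a framed counterpart. The role of ${\rm H}_n(u)$ is taken by
the Yokonuma--Hecke algebra $\Y_{d,n}(u)$, on which Juyumaya constructed a Markov trace
$\tr$ depending on parameters $z,x_1,\ldots,x_{d-1}$ \cite{ju}. The role of the
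Temperley--Lieb algebra is taken by the quotient ${\rm FTL}_{d,n}(u)$ of $\Y_{d,n}(u)$,
introduced by Goundaroulis, Juyumaya, Kontogeorgis and Lambropoulou. Their main result
\cite[Theorem~6]{gjkl} lists all the values of the parameters for which $\tr$ passes
to this quotient. It underlies their construction of link invariants that separate
some links with equal Jones polynomials.

\smallbreak

The proof in \cite{gjkl} starts from multiplication tables for the Steinberg element
and for the generator $r_{1,2}$ of the defining ideal. With these,
$\tr(\mathfrak{m}\,r_{1,2})$ is evaluated for the six families of basis monomials
$\mathfrak{m}$ of $\Y_{d,3}(u)$. The outcome is a system of $d$ coupled cubic
equations. This system is rewritten in terms of convolution products and solved by
the Fourier transform, following G\'erardin's treatment of the ${\rm E}$--system
\cite[Appendix]{jula}. An induction on $n$ completes the argument. Later accounts
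\cite{go,gola} quote the theorem from \cite{gjkl}, and we know of no other proof of
the full statement.

\smallbreak

The structure of the algebras is by now well understood. By results of Lusztig
\cite[\S 34]{lu} and of Jacon and Poulain d'Andecy \cite{japo}, $\Y_{d,n}(u)$
decomposes into matrix algebras whose entries lie in tensor products of Iwahori--Hecke
algebras, and in \cite{japo} this is used to classify the Markov traces that yield
link invariants. Chlouveraki and Pouchin obtained the corresponding decomposition of
${\rm FTL}_{d,n}(u)$ \cite{chpo}; see also \cite{ch,lapo}. From these works we borrow
the idea of replacing the framing generators by their spectral idempotents. We do not
use the decompositions, nor any representation theory.

\smallbreak

Our aim is to prove the theorem with no multiplication tables, no case analysis and
no system of equations to solve. The idempotents split $r_{1,2}$ into $d$ elements
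$R_m$, one for each $m\in\Zd$. Every generator of $\Y_{d,3}(u)$ multiplies $R_m$ by a
scalar, so the only condition coming from $R_m$ is $\tr(R_m)=0$. Now, if $p_i$ is the
$m$-th idempotent on the $i$-th strand, then $R_m$ is built one strand at a time:
\[
Q=p_1p_2+p_1g_1p_1,\qquad R_m=Qp_3+Qg_2Q,\qquad\text{where}\quad Q^2=(u+1)Q .
\]
The rules of the trace apply to these expressions as they stand, and they give:
\[
\tr(R_m)=w_m\,(w_m+z)\,\big(w_m+(u+1)z\big),\qquad\text{where}\quad w_m=\tr(p_1).
\]
The $w_m$ are the Fourier coefficients of $k\mapsto x_k$, so this is the theorem. The
same cubic is reached in \cite[\S 5.3]{gjkl} at the end of the computation; the point
here is that it is the trace of a single element and comes already factored. The
expression for $R_m$ is modelled on Wenzl's recursion for the Jones--Wenzl idempotents
\cite{we}. Two short steps, namely the reduction to the generator $r_{1,2}$ and the
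induction on $n$, follow the standard arguments also used in \cite{gjkl}, and we prove
both. The only result we quote is the existence of $\tr$, which the statement itself
presupposes.

\smallbreak

The paper is organized in the following way. Section~\ref{prelim} recalls the
Yokonuma--Hecke algebra and its trace. Section~\ref{fourier} introduces the
idempotents, and in Section~\ref{ideal} we use them to split the defining ideal of
${\rm FTL}_{d,n}(u)$. In Section~\ref{traces} we prove the main theorem
(Theorem~\ref{main}) and we apply the same argument to some other quotients.

\section{Preliminaries}\label{prelim}

\subsection{{\it Notation}}
We fix a positive integer $d$, an indeterminate $u$ and a field $K$ containing
$\mathbb{C}(u)$, in which the trace parameters will lie. All algebras are taken over
$K$. We put $\omega:=\exp(2\pi\sqrt{-1}/d)$ and we write $s_i$ for the transposition
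$(i,i+1)$. Sums with no indicated range run over $\Zd$.

\subsection{{\it The Yokonuma--Hecke algebra}}

\begin{definition}\rm
The {\it Yokonuma--Hecke algebra} $\Y_n:=\Y_{d,n}(u)$ has generators
$g_1,\ldots,g_{n-1}$, $t_1,\ldots,t_n$ and relations:
\begin{gather}
g_ig_j=g_jg_i\quad(|i-j|>1),\qquad g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1},\label{braid}\\
t_it_j=t_jt_i,\qquad t_i^d=1,\qquad g_it_j=t_{s_i(j)}g_i,\label{framing}\\
g_i^2=1+(u-1)e_i(1+g_i),\qquad\text{where}\quad
e_i:=\frac1d\sum_k t_i^kt_{i+1}^{-k}.\label{quad}
\end{gather}
We also set $\Y_0:=K$.
\end{definition}

The element $e_i$ is an idempotent commuting with $g_i$, and $g_i$ has the inverse
$g_i+(u^{-1}-1)e_i(1+g_i)$. Note that both $t_{n+1}$ and $g_{n+1}$ commute with $\Y_n$.

The next lemma is a weak form of \cite[Proposition~8]{ju}. We include the standard
argument.

\begin{lemma}\label{span}
For $n\geq1$, the algebra $\Y_{n+1}$ is spanned by the elements $ag_nb$ and
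$at_{n+1}^k$, where $a,b\in\Y_n$ and $k\in\Zd$.
\end{lemma}

\begin{proof}
The span $M$ of these elements contains $1$ and is a $\Y_n$-bimodule. Also
$t_{n+1}M\subseteq M$, because $t_{n+1}ag_nb=ag_nt_nb$. It remains to show that
$g_nM\subseteq M$. As $g_nat_{n+1}^k=t_n^kg_na$, we only need $g_nag_n\in M$ for
$a\in\Y_n$. By induction on $n$ we may take $a=ct_n^k$ or $a=cg_{n-1}c'$ with
$c,c'\in\Y_{n-1}$, the first form being sufficient for $n=1$. Then $g_nag_n$ equals
$ct_{n+1}^kg_n^2$, which lies in $M$ by \eqref{quad}, or $cg_{n-1}g_ng_{n-1}c'$, which
lies in $M$ by definition.
\end{proof}

\subsection{{\it The trace $\tr$}}
Let $z,x_1,\ldots,x_{d-1}$ be arbitrary elements of $K$ and let $x_0:=1$. Specializing
the parameters of Juyumaya's trace to these values, we have:

\begin{theorem}[{\cite[Theorem~12]{ju}}]
There is a unique linear map $\tr:\bigcup_n\Y_n\to K$ such that $\tr(1)=1$ and, for
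all $a,b\in\Y_n$:
\[
\tr(ab)=\tr(ba),\qquad \tr(ag_n)=z\,\tr(a)\ \ (n\geq1),\qquad
\tr(at_{n+1}^k)=x_k\,\tr(a)\ \ (n\geq0).
\]
\end{theorem}

The first two of these rules combine into:
\begin{equation}\label{markov}
\tr(ag_nb)=z\,\tr(ab)\qquad(a,b\in\Y_n).
\end{equation}
We say that $\tr$ {\it passes} to a quotient $\Y_n/I$ if it vanishes on $I$.

\section{Fourier transform and idempotents}\label{fourier}

The Fourier transform of the function $x:k\mapsto x_k$ on $\Zd$ is
$\widehat{x}(m)=\sum_k\omega^{-mk}x_k$. We put $w_m:=\widehat{x}(m)/d$. By the
orthogonality of characters, the $w_m$ are the unique scalars satisfying:
\begin{equation}\label{inversion}
x_k=\sum_m w_m\,\omega^{mk}\qquad(k\in\Zd).
\end{equation}
The same transform, applied to the powers of $t_i$, defines the elements:
\[
p_{i,m}:=\frac1d\sum_k\omega^{-mk}t_i^k\qquad(m\in\Zd).
\]
They commute with each other, and for fixed $i$ they are pairwise orthogonal
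idempotents. Expanding the definition, we obtain:
\begin{equation}\label{prel}
t_ip_{i,m}=\omega^mp_{i,m},\qquad g_ip_{j,m}=p_{s_i(j),m}\,g_i,\qquad
e_i=\sum_m p_{i,m}p_{i+1,m},
\end{equation}
while the last rule of the trace becomes:
\begin{equation}\label{trp}
\tr(a\,p_{n+1,m})=w_m\,\tr(a)\qquad(a\in\Y_n,\ n\geq0).
\end{equation}

\section{The defining ideal of ${\rm FTL}_{d,n}(u)$}\label{ideal}

\subsection{{\it Splitting the generator}}
Consider the Steinberg elements:
\[
g_{i,i+1}:=1+g_i+g_{i+1}+g_ig_{i+1}+g_{i+1}g_i+g_ig_{i+1}g_i .
\]

\begin{definition}[{\cite[\S 4.1]{gjkl}}]\rm
Let $n\geq3$. The {\it Framization of the Temperley--Lieb algebra} is
${\rm FTL}_{d,n}(u):=\Y_n/I_n$, where $I_n$ is the two-sided ideal generated by:
\[
r_{i,i+1}:=\sum_{a+b+c\equiv0\ ({\rm mod}\ d)}t_i^at_{i+1}^bt_{i+2}^c\;g_{i,i+1}
\qquad(1\leq i\leq n-2).
\]
\end{definition}

For $m\in\Zd$ we define the following element of $\Y_3$:
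\[
R_m:=p_{1,m}\,p_{2,m}\,p_{3,m}\,g_{1,2}.
\]

\begin{lemma}\label{gens}
The ideal $I_n$ is generated by $R_0,\ldots,R_{d-1}$.
\end{lemma}

\begin{proof}
By \eqref{braid} and \eqref{framing}, conjugation by $g_1\cdots g_{n-1}$ sends $g_i$
to $g_{i+1}$ for $i<n-1$ and $t_j$ to $t_{j+1}$ for $j<n$. So every $r_{i,i+1}$ is
conjugate to $r_{1,2}$. Further, $\sum_m\omega^{-m(a+b+c)}$ is $d$ if $a+b+c\equiv0$
and is $0$ otherwise. Hence $r_{1,2}=d^2\sum_mR_m$, and multiplying by $p_{1,m}$ gives
$d^2R_m=p_{1,m}\,r_{1,2}$.
\end{proof}

\subsection{{\it Two properties of the elements $R_m$}}
We now fix $m$, we abbreviate $p_{i,m}$ to $p_i$ and we set:
\begin{equation}\label{defQ}
Q:=p_1p_2(1+g_1)=p_1p_2+p_1g_1p_1 .
\end{equation}

\begin{lemma}\label{key}
The following hold in $\Y_3$:
\begin{enumerate}
\item $aR_m$ is a scalar multiple of $R_m$, for every $a\in\Y_3$.
\item $R_m=Qp_3+Qg_2Q$, where $Q^2=(u+1)Q$.
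\end{enumerate}
\end{lemma}

\begin{proof}
Relation \eqref{quad} can be written as $g_i(1+g_i)=(1+(u-1)e_i)(1+g_i)$. By
\eqref{prel}, the product $p_ip_{i+1}$ commutes with $g_i$ and satisfies
$p_ip_{i+1}e_i=p_ip_{i+1}$. Therefore:
\begin{equation}\label{eigen}
g_i\cdot p_ip_{i+1}(1+g_i)=u\,p_ip_{i+1}(1+g_i).
\end{equation}
We also have $g_{1,2}=(1+g_1)(1+g_2+g_2g_1)=(1+g_2)(1+g_1+g_1g_2)$, so that:
\begin{equation}\label{factor}
R_m=p_1p_2(1+g_1)\,p_3(1+g_2+g_2g_1)=p_2p_3(1+g_2)\,p_1(1+g_1+g_1g_2).
\end{equation}
Equations \eqref{eigen} and \eqref{factor} give $g_1R_m=g_2R_m=uR_m$. Since also
$t_jR_m=\omega^mR_m$ for $j=1,2,3$, statement (1) follows.

For statement (2), note that \eqref{eigen} reads $g_1Q=uQ$, whence $Q^2=(u+1)Q$. Next,
$p_3g_2=g_2p_2$ turns the first expression in \eqref{factor} into:
\[
R_m=Qp_3+Qg_2\,p_2(1+g_1).
\]
The last term is $Qg_2Q$, because $Q=Qp_1$ and $p_1$ commutes with $g_2$.
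\end{proof}

\section{Markov traces}\label{traces}

\subsection{{\it Computations on $\tr$}}

\begin{lemma}\label{cubic}
Let $n\geq3$ and $m\in\Zd$. The trace $\tr$ vanishes on the two-sided ideal of $\Y_n$
generated by $R_m$ if and only if:
\begin{equation}\label{cond}
w_m\,(w_m+z)\,\big(w_m+(u+1)z\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{markov} and \eqref{trp} to Eq.~\ref{defQ} and to Lemma~\ref{key}(2),
we obtain:
\begin{align*}
\tr(Q)&=w_m\,\tr(p_1)+z\,\tr(p_1^2)=(w_m+z)\,w_m,\\
\tr(R_m)&=w_m\,\tr(Q)+z\,\tr(Q^2)=\big(w_m+(u+1)z\big)\,\tr(Q).
\end{align*}
Thus \eqref{cond} says that $\tr(R_m)=0$, and it is therefore necessary.

Conversely, let $\tr(R_m)=0$. As $\tr(aR_mb)=\tr(baR_m)$, it is enough to show that
$\tr$ vanishes on $\Y_nR_m$. For $n=3$ this follows from Lemma~\ref{key}(1). If it
holds for some $n\geq3$, then for all $a,b\in\Y_n$ we have:
\[
\tr(ag_nb\,R_m)=z\,\tr(abR_m)=0,\qquad\tr(at_{n+1}^kR_m)=x_k\,\tr(aR_m)=0 .
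\]
So it holds for $n+1$, by Lemma~\ref{span}.
\end{proof}

\subsection{{\it Passing $\tr$ to the algebra ${\rm FTL}_{d,n}(u)$}}
We can now prove the main theorem. In \cite{gjkl} the number $\omega^{mk}$ is written
$\chi_k(t^m)$.

\begin{theorem}[{\cite[Theorem~6]{gjkl}}]\label{main}
Let $n\geq3$. The trace $\tr$ passes to ${\rm FTL}_{d,n}(u)$ if and only if the
support of $\widehat{x}$ is a disjoint union $\Sup_1\sqcup\Sup_2$ such that, for all
$k\in\Zd$:
\begin{equation}\label{values}
x_k=-z\Bigg(\sum_{m\in\Sup_1}\omega^{mk}+(u+1)\sum_{m\in\Sup_2}\omega^{mk}\Bigg),
\qquad z=-\frac{1}{|\Sup_1|+(u+1)|\Sup_2|}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{gens} and \ref{cubic}, the trace passes if and only if:
\begin{equation}\label{three}
w_m\in\{\,0,\ -z,\ -(u+1)z\,\}\qquad\text{for all } m\in\Zd .
\end{equation}
Suppose that \eqref{three} holds. The support of $\widehat{x}$ consists of the $m$
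with $w_m\neq0$. Let $\Sup_1$ be the part of it where $w_m=-z$ and let $\Sup_2$ be the
rest, where $w_m=-(u+1)z$. Then \eqref{inversion} is the first formula in
\eqref{values}. For $k=0$ it reads $1=-z\,(|\Sup_1|+(u+1)|\Sup_2|)$, which gives the
second. Conversely, the first formula in \eqref{values} implies \eqref{three}, by the
uniqueness of the coefficients in \eqref{inversion}.
\end{proof}

Link invariants arise from the solutions of the ${\rm E}$--system. These are given by
$x_k=\frac{1}{|D|}\sum_{m\in D}\omega^{mk}$, for a non-empty subset $D$ of $\Zd$
\cite[Appendix]{jula}. In this case $w_m$ is $1/|D|$ for $m\in D$ and $0$ otherwise,
so \eqref{three} yields:

\begin{corollary}[{\cite[\S 6.4]{gjkl}}]
For the solution of the ${\rm E}$--system attached to $D$, the trace $\tr$ passes to
${\rm FTL}_{d,n}(u)$ exactly when $z=-\frac{1}{|D|}$ or $z=-\frac{1}{(u+1)|D|}$.
\end{corollary}

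\begin{remark}\rm
The $d$ coupled equations solved in \cite[\S 5.3]{gjkl} are $\tr(t_1^kr_{1,2})=0$, for
$k\in\Zd$. Since $t_1^kr_{1,2}=d^2\sum_m\omega^{mk}R_m$, each of them is a linear
combination of all the $d$ equations \eqref{cond}. This explains why the Fourier
transform separates them.
\end{remark}

\subsection{{\it Passing $\tr$ to the algebra ${\rm CTL}_{d,n}(u)$}}
The Complex Reflection Temperley--Lieb algebra ${\rm CTL}_{d,n}(u)$ of \cite{gjkl} is
defined in the same way as ${\rm FTL}_{d,n}(u)$, with $r_{i,i+1}$ replaced by the
unrestricted sum $c_{i,i+1}:=\sum_{a,b,c}t_i^at_{i+1}^bt_{i+2}^c\,g_{i,i+1}$. As in
Lemma~\ref{gens}, all these elements are conjugate to $c_{1,2}=d^3R_0$. Hence
Lemma~\ref{cubic} gives:

\begin{corollary}
For $n\geq3$, the trace $\tr$ passes to ${\rm CTL}_{d,n}(u)$ if and only if
$w_0=\frac1d\sum_kx_k$ is equal to $0$, $-z$ or $-(u+1)z$.
\end{corollary}

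This is \cite[Theorem~7]{gjkl} in solved form. Indeed, the three sums $\sum_kx_k$,
$\sum_k\tr(t_1^ke_1)$ and $\sum_k\tr(t_1^ke_1e_2)$ that occur there are equal to
$dw_0$, $dw_0^2$ and $dw_0^3$.

\subsection{{\it Concluding notes}}
The argument is not tied to three strands. For $\sigma\in S_k$, let $g_\sigma$ be the
product of the $g_i$ along a reduced word for $\sigma$. Put
$G_k:=\sum_{\sigma\in S_k}g_\sigma$ and $[k]:=(u^k-1)/(u-1)$ and, for fixed $m$, let
$R^{(k)}_m:=p_1\cdots p_kG_k$. The usual coset decompositions of the symmetric group
give $G_k\in(1+g_i)\Y_k$ for $i<k$, and:
\[
G_{k+1}=G_k(1+g_kh),\qquad\text{where}\quad
h:=1+g_{k-1}+g_{k-1}g_{k-2}+\cdots+g_{k-1}\cdots g_1 .
\]
By \eqref{eigen} we have $g_iR^{(k)}_m=uR^{(k)}_m$ for $i<k$. So $\Y_k$ multiplies
$R^{(k)}_m$ by scalars, and $p_khR^{(k)}_m=[k]R^{(k)}_m$. Taking traces in
$R^{(k+1)}_m=R^{(k)}_mp_{k+1}+R^{(k)}_mg_kp_kh$, we find that
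$\tr(R^{(k+1)}_m)=(w_m+[k]z)\,\tr(R^{(k)}_m)$, that is:
\[
\tr\big(R^{(N)}_m\big)=\prod_{k=0}^{N-1}\big(w_m+[k]z\big).
\]
Now let $n\geq N\geq2$. The element $e_1\cdots e_{N-1}G_N=\sum_mR^{(N)}_m$ generates
the same ideal of $\Y_n$ as its $d$ summands, and the induction in Lemma~\ref{cubic}
applies, starting from $n=N$. Thus $\tr$ passes to the quotient by this ideal if and
only if every $w_m$ is one of $-[0]z,\ldots,-[N-1]z$. For $N=3$ this is \eqref{three},
and for $d=1$ the product above is the classical value of the Ocneanu trace on the
symmetrizer, cf.\ \cite{jo}.

\begin{thebibliography}{99}

\bibitem{ch} M. Chlouveraki, {\it From the Framisation of the Temperley--Lieb algebra
to the Jones polynomial: an algebraic approach}, in: Knots, Low-Dimensional Topology
and Applications, Springer, 2019.

\bibitem{chpo} M. Chlouveraki and G. Pouchin, {\it Representation theory and an
isomorphism theorem for the Framisation of the Temperley--Lieb algebra},
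Math. Z. {\bf 285} (2017); arXiv:1503.03396.

\bibitem{go} D. Goundaroulis, {\it A survey on Temperley--Lieb-type quotients from the
Yokonuma--Hecke algebras}, arXiv:1611.00537.

\bibitem{gjkl} D. Goundaroulis, J. Juyumaya, A. Kontogeorgis and S. Lambropoulou,
{\it Framization of the Temperley--Lieb algebra}, Math. Res. Lett. {\bf 24} (2017),
299--345; arXiv:1304.7440.

\bibitem{gola} D. Goundaroulis and S. Lambropoulou, {\it A new two-variable
generalization of the Jones polynomial}, arXiv:1608.01812.

\bibitem{japo} N. Jacon and L. Poulain d'Andecy, {\it An isomorphism theorem for
Yokonuma--Hecke algebras and applications to link invariants},
Math. Z. {\bf 283} (2016); arXiv:1501.06389.

\bibitem{jo} V. F. R. Jones, {\it Hecke algebra representations of braid groups and
link polynomials}, Ann. of Math. {\bf 126} (1987), 335--388.

\bibitem{ju} J. Juyumaya, {\it Markov trace on the Yokonuma--Hecke algebra},
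J. Knot Theory Ramifications {\bf 13} (2004), 25--39.

\bibitem{jula} J. Juyumaya and S. Lambropoulou, {\it $p$-adic framed braids II}, with
an appendix by P. G\'erardin, Adv. Math. {\bf 234} (2013), 149--191.

\bibitem{lapo} A. Lacabanne and L. Poulain d'Andecy, {\it Framization of Schur--Weyl
duality and Yokonuma--Hecke type algebras}, arXiv:2312.14796.

\bibitem{lu} G. Lusztig, {\it Character sheaves on disconnected groups, VII},
Represent. Theory {\bf 9} (2005), 209--266.

\bibitem{we} H. Wenzl, {\it On sequences of projections}, C. R. Math. Rep. Acad. Sci.
Canada {\bf 9} (1987), 5--9.

\end{thebibliography}

\end{document}
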